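\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage{latexsym}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}

\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\qed}{\hfill\mbox{ $\Box$}\medskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\tr}{{\rm tr}}

\title{The Brunn--Minkowski inequality for mixed subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

All point sets in this paper are finite. Square brackets denote the convex hull, and a subset of $\R^d$ is {\it $d$--dimensional} if its affine hull is $\R^d$. A {\it triangulation} $T_A$ of such a set $A$ is a triangulation of $[A]$ whose vertex set is exactly $A$, and $|T_A|$ counts its $d$-simplices.

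By the Brunn--Minkowski inequality, the $d$-th root of volume is superadditive under Minkowski addition. This fails for cardinality, and the available lower bounds for $|A+B|$ involve a loss or an additional hypothesis; see Gardner, Gronchi \cite{GaG01}, Green, Tao \cite{GrT06}, Grynkiewicz, Serra \cite{GrS10} and van Hintum, Keevash, Tiba \cite{HKT23}. Matolcsi and Ruzsa proposed to count triangles instead of points (see B\"or\"oczky, Hoffman \cite{BoH15}). If a two dimensional set $A\subset\R^2$ has $\Delta_A$ points on $\partial[A]$, then each of its triangulations has
\begin{equation}
\label{Euler}
\tr(A)=2|A|-\Delta_A-2
\end{equation}
triangles, and the proposed inequality reads
\begin{equation}
\label{MR}
\tr(A+B)^{\frac12}\geq\tr(A)^{\frac12}+\tr(B)^{\frac12}.
\end{equation}

B\"or\"oczky, Matolcsi, Ruzsa, Santos and Serra \cite{BMRSS} introduced a stronger form of \eqref{MR} that makes sense in every dimension. Let $T_A$ and $T_B$ be triangulations of $d$--dimensional sets $A,B\subset\R^d$. A {\it mixed subdivision} corresponding to them is a polytopal subdivision $M$ of $[A+B]$ such that
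\begin{description}
\item{(i)} each cell is a sum $F+G$ of simplices $F\in T_A$ and $G\in T_B$, and has dimension $\dim F+\dim G$;
\item{(ii)} each $d$-simplex of $T_A$ gives a cell when translated by exactly one point of $B$, and similarly with $A$ and $B$ exchanged.
\end{description}
It is {\it regular} if it is the projection of the lower faces of the sum of two polytopes obtained by lifting the points of $A$ and $B$ to $\R^{d+1}$. A $d$-cell $F+G$ splits into $\binom{d}{\dim F}$ simplices, and $\|M\|$ is the sum of these numbers over all $d$-cells. The main problem of \cite{BMRSS} is to decide when $M$ can be chosen so that
\begin{equation}
\label{BM}
\|M\|^{\frac1d}\geq|T_A|^{\frac1d}+|T_B|^{\frac1d}.
\end{equation}
For $d=2$ we have $\|M\|=\tr(A)+\tr(B)+2|M_{11}|$, where $M_{11}$ is the set of parallelograms of $M$. The expected answer in the plane is therefore the following, which is Conjecture~5 in \cite{BMRSS}.

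\begin{conj}
\label{conj}
Any two dimensional sets $A,B\subset\R^2$ have triangulations $T_A$ and $T_B$ and a corresponding mixed subdivision $M$ with
\begin{equation}
\label{M11}
|M_{11}|\geq\sqrt{\tr(A)\,\tr(B)}.
\end{equation}
\end{conj}

The conjecture is verified in \cite{BMRSS} when $|B|=3$, and when neither set has interior points. That paper also shows that \eqref{M11} may be impossible for a badly chosen pair of triangulations, and that \eqref{BM} can be achieved in every dimension if $T_A=T_B$.

We prove Conjecture~\ref{conj}, and we show that its analogue is false for $d=3$ and for every $d\geq5$. In the plane, moreover, the triangulation of each summand can be fixed without knowing the other summand.

\begin{theo}
\label{planar}
One can assign to every two dimensional set $A\subset\R^2$ a regular triangulation $T^*_A$ with the following property. For any two such sets $A$ and $B$, some regular mixed subdivision corresponding to $T^*_A$ and $T^*_B$ satisfies \eqref{M11}. In particular, Conjecture~\ref{conj} holds.
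\end{theo}

Since the vertices of $M$ belong to $A+B$, we have $\tr(A+B)\geq\|M\|$, so Theorem~\ref{planar} contains \eqref{MR}. The bound \eqref{M11} is exact for $A=\Z^2\cap kP$ and $B=\Z^2\cap lP$, where $P$ is a lattice polygon and $k,l$ are positive integers. Indeed, each parallelogram then has area at least one, and their total area is $2kl\,{\rm area}(P)=\sqrt{\tr(A)\tr(B)}$.

Theorem~\ref{planar} comes from an inequality of Bonnesen type, valid simultaneously for any number of summands. It involves the {\it depth} $\delta(A)>0$, defined in Section~\ref{secplanar}. This is the number of times one has to delete all boundary points to reach a set without interior points, plus a correction in $[0,1)$. A mixed subdivision of $[A_1+\cdots+A_n]\subset\R^2$ consists of one translate of each triangle of each given triangulation, and of parallelograms. We write $M^{ij}_{11}$ for the set of parallelograms spanned by an edge coming from $A_i$ and an edge coming from $A_j$. As before, $\|M\|$ counts triangles once and parallelograms twice.

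\begin{theo}
\label{several}
Let $A_1,\ldots,A_n\subset\R^2$ be two dimensional. There is a random regular mixed subdivision $M$ corresponding to $T^*_{A_1},\ldots,T^*_{A_n}$ such that, for all $i\neq j$,
$$
\E\,|M^{ij}_{11}|\geq\frac12\left(\frac{\delta(A_j)}{\delta(A_i)}\,\tr(A_i)+\frac{\delta(A_i)}{\delta(A_j)}\,\tr(A_j)\right).
$$
Consequently, one of these subdivisions satisfies $\|M\|^{\frac12}\geq\sum_{i=1}^n\tr(A_i)^{\frac12}$.
\end{theo}

In the proof we build the sets from the inside out along their convex layers (see Chazelle \cite{Cha85}) and interleave the layers at random. Averaging over ways of interleaving two families of slices is the idea behind Bonnesen's inequality and its discrete version in \cite{GrS10}, where the slices are parallel lines. Convex layers have two advantages here: they account for every triangle, and adding a layer advances the convex hull in every direction. For the set of lattice points of a lattice polygon, $\delta$ is the level introduced by Haase and Schicho \cite{HaS09}.

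The parallelograms of a regular mixed subdivision are dual to the crossings of two tropical curves with supports $A$ and $B$. Bihan \cite{Bih16} proved that the number of crossings is at most $|A+B|-|A|-|B|+1$, and Theorem~\ref{planar} says that it can always be made at least $\sqrt{\tr(A)\tr(B)}$. Viro's patchworking, in the form due to Sturmfels \cite{Stu94}, turns this into a statement about real polynomials.

\begin{coro}
\label{real}
For any two dimensional sets $A,B\subset\Z^2$, there are real Laurent polynomials $f$ and $g$ with supports $A$ and $B$ such that the system $f=g=0$ has at least $\sqrt{\tr(A)\tr(B)}$ nondegenerate solutions in $(\R\setminus\{0\})^2$.
\end{coro}

For the lattice sets above, this equals Bernstein's upper bound \cite{Ber75} on the number of isolated complex solutions.

In higher dimensions, \eqref{BM} can fail for all choices of $T_A$, $T_B$ and $M$, even if $[A]=[B]$ is a simplex.

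\begin{theo}
\label{higher}
Let $d\geq3$, and put $p=\frac{d+1}2$ if $d$ is odd and $p=\frac d2+2$ if $d$ is even. Let $B$ be the vertex set of a $d$-simplex. There are arbitrarily large sets $A$ with $B\subset A\subset[B]$ such that all triangulations of $A$ have the same number $N$ of $d$-simplices, and every mixed subdivision corresponding to any triangulations of $A$ and $B$ satisfies
$$
\|M\|\leq N+O_d\bigl(N^{1-\frac1p}\bigr).
$$
In particular, if $d=3$ or $d\geq5$ and $A$ is large, then no choice of $T_A$, $T_B$ and $M$ satisfies \eqref{BM}.
\end{theo}

The same examples rule out every exponent smaller than $\frac1p$ in \eqref{BM}. Thus in $\R^3$ one cannot expect a better exponent than in the plane.

We do not settle the case $d=4$, where $p=d$. However, a positive answer there would give a sharp estimate of sum-product type. By the {\it six pencils} of a triangle we mean the three families of lines through a vertex and the three families of lines parallel to a side.

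\begin{prop}
\label{four}
Suppose that any four dimensional sets $A,B\subset\R^4$ admit $T_A$, $T_B$ and $M$ satisfying \eqref{BM}. Then every two dimensional set in $\R^2$ that can be covered by $L$ lines from each of the six pencils of some triangle has $O(L^{3/2})$ points.
\end{prop}

For comparison, Roche-Newton and Warren \cite{RNW18} prove the bound $O(L^{11/6})$ for four pencils with non-collinear centres. Examples with about $L^{3/2}$ points appear there and in Alon, Ruzsa, Solymosi \cite{ARS20}. The same kind of example is an ingredient of our construction for even $d$.

\section{Proof of Theorems~\ref{planar} and~\ref{several}}
\label{secplanar}

Call an ordering $x_1,x_2,\ldots$ of a point set {\it admissible} if $x_i\notin[x_1,\ldots,x_{i-1}]$ for all $i>1$. Its {\it placing triangulation} is built by inserting the points in this order and joining $x_i$ to all simplices of the current triangulation that are visible from $x_i$. A simplex is visible if it lies on the boundary of a closed halfspace that contains $x_1,\ldots,x_{i-1}$ but not $x_i$. We use two standard facts; see \cite[Sections 4.3 and 9.2]{LRS10} and \cite{HRS00}.

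\begin{description}
\item{(P)} The placing triangulation is regular and has every $x_i$ as a vertex. On each face of the convex hull it restricts to the placing triangulation of the points in that face.
\item{(C)} (The Cayley trick.) Let $e_1,\ldots,e_n$ be the standard basis of $\R^n$. A triangulation of the {\it Cayley set} $\bigcup_i A_i\times\{e_i\}$ induces a triangulation $T_i$ of each $A_i$. Its simplices $[F_1\times\{e_1\},\ldots,F_n\times\{e_n\}]$ with all $F_i\neq\emptyset$ are in bijection with the cells $F_1+\cdots+F_n$ of a mixed subdivision corresponding to $T_1,\ldots,T_n$. This subdivision is regular if the triangulation is.
\end{description}

We identify $A_i$ with $A_i\times\{e_i\}$, which spans a face of the hull of the Cayley set. Hence any way of merging admissible orderings of $A_1,\ldots,A_n$ is an admissible ordering of the Cayley set. By (P) and (C), it produces a regular mixed subdivision corresponding to the placing triangulations of the $A_i$.

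For a nonempty set $X\subset\R^2$ and a unit vector $u$, let $h_X(u)$ be the maximum of $\langle u,\cdot\rangle$ on $X$, and let $F(X,u)$ be the set of points of $X$ attaining it. Put
$$
s_X(u)=|F(X,u)|-1\qquad\mbox{and}\qquad\Delta_X=\sum_u s_X(u).
$$
For two dimensional $X$ this agrees with the earlier meaning of $\Delta_X$. For collinear $X$, including a single point, it gives $\Delta_X=2|X|-2$, so \eqref{Euler} remains valid with $\tr(X)=0$. In an ordered set, a point other than the first is a {\it $u$-record} if $\langle u,\cdot\rangle$ is strictly larger at this point than at all earlier ones.

\begin{lemma}
\label{count}
Let $M$ be produced by merging admissible orderings of $A_1,\ldots,A_n$, and let $A=A_i$ and $B=A_j$ with $i\neq j$. For $a\in A$, let $Y$ be the set of points of $B$ that precede $a$, and let $g(a)$ be the sum of $s_Y(u)$ over those $u$ for which $a$ is a $u$-record of $A$. Here $g(a)=0$ if $Y=\emptyset$. Define $g(b)$ for $b\in B$ symmetrically. Then
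$$
|M^{ij}_{11}|\geq\sum_{a\in A}g(a)+\sum_{b\in B}g(b).
$$
\end{lemma}

\proof We work in the face spanned by $A$ and $B$, which we view in $\R^2\times\R$ with $A$ at height $0$ and $B$ at height $1$. Let $a$ be a $u$-record, let $X$ and $Y$ be the sets of points of $A$ and $B$ that precede $a$, and let $f$ be a segment joining two consecutive points of $F(Y,u)$. The halfspace
$$
\{(z,t):\ \langle u,z\rangle\leq(1-t)h_X(u)+t\,h_Y(u)\}
$$
contains $X$ and $Y$ but not $a$. Its boundary meets $[X,Y]$ in the polygon $[F(X,u),F(Y,u)]$. The current triangulation restricts to this polygon and has $f$ as an edge, so it contains a triangle $[x,f]$ with $x\in F(X,u)$. This triangle is visible from $a$. Placing $a$ therefore creates the tetrahedron $[a,x,f]$.

The tetrahedron determines $a$, which is its last vertex, and then $f$. It also determines $u$, because $a$ cannot be a record for both normals of $f$. The same argument applies to the points of $B$. In total we obtain $\sum g(a)+\sum g(b)$ different tetrahedra, each with two vertices in $A$ and two in $B$.

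Each of them lies in a maximal simplex of the triangulation of the whole Cayley set. Such a simplex has $n+2$ vertices, at least one in every $A_k$. So it contains only one of our tetrahedra, and it corresponds to an element of $M^{ij}_{11}$. \qed

We now need orderings that have many records in every direction, while their initial segments have many boundary points. We start with the innermost layer.

\begin{lemma}
\label{core}
Let $C\subset\R^2$ be two dimensional with $C\subset\partial[C]$. There are a number $\alpha\in(0,1)$ and a random admissible ordering of $C$, together with a random nonempty initial segment $X$ of it, such that
\begin{description}
\item{(a)} the placing triangulation is the same for all outcomes;
\item{(b)} for every $u$, the expected number of $u$-records in $C\setminus X$ is at least $\alpha$;
\item{(c)} $\alpha\,(\Delta_C+\E\,\Delta_X)\geq\Delta_C-2=\tr(C)$.
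\end{description}
\end{lemma}

\proof Let $T$ be a triangulation of $C$. Its interior edges are chords of $[C]$. Hence its dual graph is a tree, and the triangles of any subtree $S$ have a convex union. This has the following consequence.
\begin{description}
\item{$(*)$} An admissible ordering of the vertices of $S$ with placing triangulation $S$ can be continued to an admissible ordering of $C$ with placing triangulation $T$.
\end{description}
Indeed, attach the other triangles one at a time, always keeping a subtree. Each triangle brings one new vertex, and since the union stays convex, placing that vertex adds exactly that triangle.

\medskip
\noindent{\bf Case 1 } Every side of $[C]$ contains only two points of $C$.

Fix any triangulation $T$, and choose $c\in C$ uniformly at random. Start the ordering with $c$ and the other two vertices of a triangle containing $c$, and continue by $(*)$. Let $X=\{c\}$ and $\alpha=1-2/\Delta_C$. For every $u$ we have $|F(C,u)|\leq2$. So $c\notin F(C,u)$ with probability at least $\alpha$, and in this event there is a $u$-record. Finally, (c) holds with equality.

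\medskip
\noindent{\bf Case 2 } Some side of $[C]$ contains $q+1\geq3$ points of $C$.

Fix such a side. We may assume that it is horizontal, with exterior normal $u_0$ pointing downwards, and we denote its points by $z_0,\ldots,z_q$ from left to right. Suppose that $C$ lies on exactly $h+1$ horizontal lines, which we call rows, and that the top row has $w+1$ points. Thus $h\geq1$ and $w\geq0$. Each of the $h-1$ intermediate rows has at most two points, so
\begin{equation}
\label{rows}
\Delta_C\leq q+w+2h.
\end{equation}

The {\it first ordering} runs through the rows from top to bottom, and through each row from left to right. It is admissible; let $T$ be its placing triangulation. For this ordering we take the top row as $X$. Then $\Delta_X=2w$, and there are $h$ records for $u_0$ in $C\setminus X$.

Once $z_1$ has been placed, the placed points form a two dimensional set. Let $y$ be the neighbour of $z_1$ on its boundary other than $z_0$. We claim that $T$ contains the triangles
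\begin{equation}
\label{fan}
[z_{i-1},z_i,y],\qquad i=2,\ldots,q.
\end{equation}
Inductively, $[z_{i-1},y]$ is a boundary segment when $z_i$ is placed, and it is visible from $z_i$. No other segment is visible, because the visible segments form a path, and an inner vertex of that path would lie in ${\rm int}[C]$. This proves the claim.

The {\it second ordering} starts with $z_1,\ldots,z_{q-1},y,z_q$. The placing triangulation of these points is \eqref{fan}, so by $(*)$ we can continue in such a way that we again obtain $T$. For this ordering we take $X=\{z_1,\ldots,z_{q-1}\}$. Then $\Delta_X=2(q-2)$. As $X$ lies in the relative interior of a side, it misses $F(C,u)$ for every $u\neq u_0$. Hence for each such $u$ there is a $u$-record in $C\setminus X$.

Let $\alpha=h/(h+1)$. Use the second ordering with probability $\alpha$, and the first one otherwise. Then (a) holds, and so does (b), since $(1-\alpha)h=\alpha$. From $\alpha\geq\frac12$ and \eqref{rows} we get
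\begin{align*}
\alpha\,\E\,\Delta_X&=2\alpha\bigl(\alpha(q-2)+(1-\alpha)w\bigr)\geq(1-\alpha)(q+w-2)\\
&\geq(1-\alpha)(\Delta_C-2h-2)=(1-\alpha)\Delta_C-2,
\end{align*}
which is (c). \qed

\begin{lemma}
\label{layers}
Let $A\subset\R^2$ be two dimensional. There are positive numbers $\tau_1,\ldots,\tau_\ell$ and a random admissible ordering of $A$, together with random initial segments $\emptyset\neq X_0\subset X_1\subset\cdots\subset X_\ell=A$, such that
\begin{description}
\item{(a)} the placing triangulation is the same for all outcomes;
\item{(b)} the number $\mu_i(u)$ of $u$-records in $X_i\setminus X_{i-1}$ satisfies $\E\,\mu_i(u)\geq\tau_i$ for all $i$ and $u$;
\item{(c)} $\sum_{i=1}^\ell\tau_i\,\E\,(\Delta_{X_{i-1}}+\Delta_{X_i})\geq\tr(A)$.
\end{description}
\end{lemma}

\proof Let $C_0=A$, and put $C_{i+1}=C_i\cap{\rm int}[C_i]$ as long as this set is nonempty. The process stops at a nonempty set $C=C_k$ without interior points. For $i<k$ we have $|C_i|-|C_{i+1}|=\Delta_{C_i}$, so \eqref{Euler} gives
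\begin{equation}
\label{telescope}
\tr(C_i)-\tr(C_{i+1})=\Delta_{C_i}+\Delta_{C_{i+1}}.
\end{equation}

If $C$ is collinear, order it along its line and put $X_0=C$. Otherwise order $C$ by Lemma~\ref{core}, and put $X_0=X$, $X_1=C$ and $\tau_1=\alpha$. In both cases the remaining members of the chain are $C_{k-1},\ldots,C_0$, and the corresponding numbers $\tau$ are equal to $1$.

We order $C_i\setminus C_{i+1}$ in a fixed way as follows. If $C_{i+1}\subsetneq Y\subset C_i$, then $[Y]\neq[C_{i+1}]$, so $[Y]$ has a vertex outside $C_{i+1}$. Starting from $Y=C_i$, delete such vertices one by one, and then reverse the order of deletion. The resulting ordering of $A$ is admissible.

The triangles added when a point is placed depend only on the set of earlier points, so (a) follows from Lemma~\ref{core}(a). Since $h_{C_i}(u)>h_{C_{i+1}}(u)$, every layer $C_i\setminus C_{i+1}$ contains a $u$-record for every $u$. Together with Lemma~\ref{core}(b), this gives (b). By \eqref{telescope}, the layers contribute $\tr(A)-\tr(C)$ to the sum in (c). Either $\tr(C)=0$, or the first term contributes at least $\tr(C)$ by Lemma~\ref{core}(c). \qed

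For each $A$ we fix the choices made in these two proofs. We define $T^*_A$ to be the placing triangulation in Lemma~\ref{layers}(a), and we set
$$
\delta(A)=\tau_1+\cdots+\tau_\ell.
$$

\noindent{\bf Proof of Theorem~\ref{several} } For a set $A$ as in Lemma~\ref{layers}, divide $(0,1)$ into consecutive intervals $I_1,\ldots,I_\ell$ of lengths $\tau_1/\delta(A),\ldots,\tau_\ell/\delta(A)$. Choose times $t_k\in I_k$ uniformly, independently of each other and of the ordering. We place $X_0$ at time $0$, and the points of $X_k\setminus X_{k-1}$, in their given order, at time $t_k$. Let $A(t)$ be the set of points placed before time $t>0$. On $I_k$ it equals first $X_{k-1}$ and then $X_k$, each for half of the interval on average. Lemma~\ref{layers}(c) yields
\begin{equation}
\label{mean}
\int_0^1\E\,\Delta_{A(t)}\,dt=\sum_{k=1}^\ell\frac{\tau_k}{2\delta(A)}\,\E\,(\Delta_{X_{k-1}}+\Delta_{X_k})\geq\frac{\tr(A)}{2\delta(A)}.
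\end{equation}

Do this independently for $A_1,\ldots,A_n$, and merge the orderings according to time, taking the sets one after another at time $0$. With probability one, all positive times are distinct. We obtain a random regular mixed subdivision $M$ corresponding to $T^*_{A_1},\ldots,T^*_{A_n}$.

Let $A=A_i$ and $B=A_j$ with $i\neq j$. While $X_k\setminus X_{k-1}$ is being placed, the placed part of $B$ is $B(t_k)$. In the notation of Lemma~\ref{count}, this means that
$$
\sum_{a\in X_k\setminus X_{k-1}}g(a)=\sum_u\mu_k(u)\,s_{B(t_k)}(u),
$$
where only finitely many $u$ can contribute. The numbers $\mu_k(u)$ are independent of $B(t_k)$. By Lemma~\ref{layers}(b), the expectation of the right hand side is therefore at least
$$
\tau_k\,\E\,\Delta_{B(t_k)}=\delta(A)\int_{I_k}\E\,\Delta_{B(t)}\,dt.
$$
Summing over $k$ and applying \eqref{mean} to $B$, we get
$$
\E\sum_{a\in A}g(a)\geq\frac{\delta(A)}{2\delta(B)}\,\tr(B).
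$$
The same holds with $A$ and $B$ exchanged, and Lemma~\ref{count} gives the stated bound for $\E\,|M^{ij}_{11}|$.

By the inequality between the arithmetic and geometric means, this bound is at least $\sqrt{\tr(A_i)\tr(A_j)}$. Hence
$$
\E\,\|M\|=\sum_i\tr(A_i)+2\sum_{i<j}\E\,|M^{ij}_{11}|\geq\Bigl(\sum_i\tr(A_i)^{\frac12}\Bigr)^2,
$$
and some outcome is at least as large as the expectation. \qed

Theorem~\ref{planar} is the case $n=2$.

\section{Proof of Corollary~\ref{real}}

Let $M$ be given by Theorem~\ref{planar}, and let $\omega$ and $\omega'$ be heights on $A$ and $B$ that induce the corresponding triangulation of the Cayley set. For $t>0$ and independent uniform signs $\varepsilon_a,\varepsilon'_b\in\{\pm1\}$, put
$$
f_t(x)=\sum_{a\in A}\varepsilon_at^{\omega(a)}x^a\qquad\mbox{and}\qquad
g_t(x)=\sum_{b\in B}\varepsilon'_bt^{\omega'(b)}x^b.
$$
For each parallelogram $[a,a']+[b,b']$ of $M$, there is a vector $v\in\R^2$ such that $\omega+\langle v,\cdot\rangle$ is minimal on $A$ exactly at $a$ and $a'$, and $\omega'+\langle v,\cdot\rangle$ is minimal on $B$ exactly at $b$ and $b'$. Different parallelograms have different vectors $v$. Substitute $x=(t^{v_1}y_1,t^{v_2}y_2)$ and divide each equation by its lowest power of $t$. As $t\to0$, the system $f_t=g_t=0$ tends to
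$$
\varepsilon_ay^a+\varepsilon_{a'}y^{a'}=\varepsilon'_by^b+\varepsilon'_{b'}y^{b'}=0.
$$
Each of the four points $y\in\{\pm1\}^2$ solves this system with probability $\frac14$. So for some choice of signs, there are at least $|M_{11}|$ pairs $(v,y)$ in which $y$ is a solution. These solutions are nondegenerate, because $a-a'$ and $b-b'$ are linearly independent. By the implicit function theorem they persist for small $t$, and different pairs then give different solutions $x$. \qed

\section{Proof of Theorem~\ref{higher}}

We realize $\R^d$ as the hyperplane $H\subset\R^{d+1}$ on which the coordinates sum to $1$, and we take $B=\{e_1,\ldots,e_{d+1}\}$. Write $d+1=2r$ if $d$ is odd, and $d+1=2r+3$ if $d$ is even. For $j=1,\ldots,r$, let $V_j$ be the linear span of $e_{2j-1}$ and $e_{2j}$, and let $A_j$ consist of $m+1\geq2$ equally spaced points with convex hull $[e_{2j-1},e_{2j}]$.

If $d$ is odd, we put $t=1$ and $L=0$, and the index $j=0$ is not used. If $d$ is even, let $V_0$ be spanned by the last three basis vectors. Let $A_0$ be any two dimensional subset of the plane $V_0\cap H$, and put $t=\tr(A_0)$. Let $L$ be such that $A_0$ can be covered by $L$ lines from each of the six pencils of the triangle formed by these three basis vectors. In both cases we set $A=\bigcup_jA_j$.

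\begin{lemma}
\label{join}
Let $d\geq3$. Every triangulation $T_A$ of $A$ has $N=tm^r$ simplices of dimension $d$, and every mixed subdivision corresponding to $T_A$ and the triangulation of $B$ satisfies
$$
\|M\|\leq N+O_d(tm^{r-1}+Lm^r).
$$
\end{lemma}

\proof Each $[A_j]$ is a face of $[A]$, so $T_A$ induces a triangulation $T_j$ of $A_j$. Every simplex $F$ of $T_A$ is the join of its possibly empty faces $F_j=F\cap V_j\in T_j$. A $d$-simplex has $d+1$ linearly independent vertices, so all its $F_j$ are maximal simplices. The volume of such a join is proportional to the product of the volumes of its factors. As $T_A$ covers $[A]$, all such joins occur, and $N=\prod_j|T_j|=tm^r$. We also note that $T_j$ has at most $8|T_j|$ faces, including the empty one.

The $d$-cells $F+G$ with $\dim F=d$ contribute $N$ to $\|M\|$. The weights and the number of possible $G$ are bounded in terms of $d$. It thus suffices to fix $G$ and to bound the number of $d$-cells $F+G$ with $\dim F<d$.

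Fix also an index $j$ and the join $F'$ of the $F_i$ with $i\neq j$, and assume that $F'\neq\emptyset$. All $d$-cells $[F',F_j]+G$ have the face $Q=F'+G$. Let $W$ be the linear space parallel to $Q$, and choose a vertex $y$ of $F'$. The number $s$ of vertices of $F_j$ is the codimension of $Q$. At a relative interior point of $Q$, the tangent cone of the cell modulo $W$ is the $s$-dimensional cone spanned by the vectors $x-y$, where $x$ is a vertex of $F_j$. Since the cells have disjoint interiors, so do these cones. In particular,
\begin{equation}
\label{two}
\mbox{if $s\leq1$, then at most two $d$-cells have the given $F'$ and $G$.}
\end{equation}

\medskip
\noindent{\bf Case 1 } For some $j\geq1$, the simplex $F_j$ is not an edge.

There are $O_d(tm^{r-1})$ choices of $j$ and of a nonempty $F'$, and \eqref{two} applies to each. If $F'=\emptyset$, then $F$ is a point of $A_j$, which leaves $O_d(m)$ possibilities. The latter term is absorbed in the claimed bound, since $r\geq2$ for odd $d$ and $L\geq1$ for even $d$.

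\medskip
\noindent{\bf Case 2 } All of $F_1,\ldots,F_r$ are edges.

As $\dim F<d$, the dimension $d$ is even and $F_0$ has $s\leq2$ vertices. We take $j=0$, so there are $m^r$ choices of $F'$. In view of \eqref{two}, it remains to show that each choice gives at most $2L$ cells when $s=2$. In this case $G$ is an edge $[e_k,e_l]$.

Let $\pi$ be the coordinate projection onto $V_0$, restricted to the linear space parallel to $H$. It is surjective, and its kernel is the linear space parallel to $F'$. Hence the quotient by $W$ is identified with the plane $V_0/\R v$, where $v=\pi(e_k-e_l)$, and $x-y$ is identified with the class of $x$. The vector $v$ is nonzero because the cell is $d$-dimensional. Up to sign, it is a basis vector of $V_0$ or a difference of two such vectors.

The two dimensional subspaces of $V_0$ containing $v$ thus cut $V_0\cap H$ in the lines of one of the six pencils. It follows that the image of $A_0$ in $V_0/\R v$ lies on $L$ lines through the origin. Our cones have disjoint interiors and are bounded by rays of these lines, so there are at most $2L$ of them. \qed

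For odd $d$ we have $N=m^r=m^p$, and Lemma~\ref{join} gives $\|M\|\leq N+O_d(N^{1-1/p})$.

For even $d$, use coordinates in $V_0$ and take
$$
A_0=\left\{\frac{(g_1,g_2,g_3)}{g_1+g_2+g_3}:\ (g_1,g_2,g_3)\in\{0,\ldots,m\}^3\setminus\{0\}\right\}.
$$
Primitive triples give different points, and $\{1,\ldots,m\}^3$ contains at least $m^3(1-\sum_{k\geq2}k^{-3})>\frac34m^3$ of them. Hence $|A_0|$ is of order $m^3$, and so is $t$ by \eqref{Euler}. Up to a permutation of the coordinates, a line of one of the six pencils is given by prescribing $g_1:g_2$ or $(g_1+g_2):g_3$. We may therefore take $L=(2m+1)(m+1)$. Now $N$ is of order $m^{r+3}=m^p$, and Lemma~\ref{join} gives
$$
\|M\|\leq N+O_d(m^{r+2})\leq N+O_d\bigl(N^{1-\frac1p}\bigr).
$$

In both cases $B\subset A\subset[B]$. Since $|T_B|=1$, inequality \eqref{BM} would require
\begin{equation}
\label{required}
\|M\|\geq\bigl(N^{\frac1d}+1\bigr)^d\geq N+dN^{1-\frac1d}.
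\end{equation}
If $d=3$ or $d\geq5$, then $p<d$, and \eqref{required} fails for large $m$. \qed

\section{Proof of Proposition~\ref{four}}

After an affine map, the given planar set serves as $A_0$ in Lemma~\ref{join}, with $d=4$ and $r=1$. As $|A_0|\leq t+2$, it suffices to bound $t=\tr(A_0)$, and we may assume that $t>L$. Take $m=\lceil t/L\rceil$, so that $t\leq Lm\leq2t$ and $N=tm\geq t^2/L$. If \eqref{BM} holds for some mixed subdivision, then \eqref{required} and Lemma~\ref{join} yield
$$
4\left(\frac{t^2}L\right)^{\frac34}\leq\|M\|-N=O(t+Lm)=O(t).
$$
Therefore $t=O(L^{3/2})$. \qed

\begin{thebibliography}{99}

\bibitem{ARS20} N. Alon, I.Z. Ruzsa, J. Solymosi: Sums, products and ratios along the edges of a graph. arXiv:1802.06405.

\bibitem{Ber75} D.N. Bernstein: The number of roots of a system of equations. Funct. Anal. Appl. 9 (1975), 183--185.

\bibitem{Bih16} F. Bihan: Irrational mixed decomposition and sharp fewnomial bounds for tropical polynomial systems. Discrete Comput. Geom. 55 (2016), 907--933.

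\bibitem{BoH15} K.J. B\"or\"oczky, B. Hoffman: A note on triangulations of sumsets. Involve 8 (2015), 75--85.

\bibitem{BMRSS} K.J. B\"or\"oczky, M. Matolcsi, I.Z. Ruzsa, F. Santos, O. Serra: Triangulations and a discrete Brunn--Minkowski inequality in the plane. arXiv:1812.04117.

\bibitem{Cha85} B. Chazelle: On the convex layers of a planar set. IEEE Trans. Inform. Theory 31 (1985), 509--517.

\bibitem{LRS10} J.A. De Loera, J. Rambau, F. Santos: Triangulations: Structures for Algorithms and Applications. Springer, 2010.

\bibitem{GaG01} R.J. Gardner, P. Gronchi: A Brunn--Minkowski inequality for the integer lattice. Trans. Amer. Math. Soc. 353 (2001), 3995--4024.

\bibitem{GrT06} B. Green, T. Tao: Compressions, convex geometry and the Freiman--Bilu theorem. Q. J. Math. 57 (2006), 495--504.

\bibitem{GrS10} D. Grynkiewicz, O. Serra: Properties of two-dimensional sets with small sumset. J. Combin. Theory Ser. A 117 (2010), 164--188.

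\bibitem{HaS09} C. Haase, J. Schicho: Lattice polygons and the number $2i+7$. Amer. Math. Monthly 116 (2009), 151--165.

\bibitem{HKT23} P. van Hintum, P. Keevash, M. Tiba: On Ruzsa's discrete Brunn--Minkowski conjecture. arXiv:2306.13225.

\bibitem{HRS00} B. Huber, J. Rambau, F. Santos: The Cayley trick, lifting subdivisions and the Bohne--Dress theorem on zonotopal tilings. J. Eur. Math. Soc. 2 (2000), 179--198.

\bibitem{RNW18} O. Roche-Newton, A. Warren: Improved bounds for pencils of lines. arXiv:1805.09188.

\bibitem{Stu94} B. Sturmfels: Viro's theorem for complete intersections. Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 21 (1994), 377--386.

\end{thebibliography}

\end{document}
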